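\documentclass[12pt,a4paper]{amsart}

\usepackage[british]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathtools,mathrsfs,slashed}
\usepackage[centering,lines=46]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\Conf}{\mathscr{C}}
\newcommand{\Gau}{\mathscr{G}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\Bog}{\mathcal{B}}
\newcommand{\fMod}{\mathcal{M}_{\mu,\kappa}}
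\newcommand{\Sol}{\mathcal{Z}}
\newcommand{\Dir}{\slashed{D}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}

\title[An elementary construction of monopole moduli spaces]{An elementary construction of the hyper-Kähler moduli spaces of monopoles with arbitrary symmetry breaking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Mendizabal's theorem that the moduli space of framed monopoles on \(\RR^3\) of any mass and charge, when non-empty, is a hyper-Kähler manifold of explicitly known dimension. We keep the original configuration spaces and gauge groups. Hardy's inequality, the Weitzenböck formula and an ordinary differential equation take the place of pseudodifferential calculuses, asymptotic expansions and Callias-type index theorems.\\
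\textit{Keywords}: Monopoles, moduli spaces, hyper-Kähler quotients, Dirac operators
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Background and overview}

Framed \(\SU(2)\)-monopoles of charge \(k\) on \(\RR^3\) are parametrised by a hyper-Kähler manifold of dimension \(4k\) \cite{AH88}, a fact which rests on the analysis of Taubes \cite{Tau83}. For groups of higher rank the centraliser of the mass may be non-Abelian. Such monopoles have been described through Nahm's equations \cite{Dan92,CN22} and through rational maps \cite{Jar98}. From the latter description, Murray and Singer computed the dimensions of the moduli spaces, and they conjectured that the \(L^2\) metric is hyper-Kähler once the mass and all the charges are fixed \cite{MS03}.

Mendizabal \cite{Men24} defined framed moduli spaces for every mass and charge by means of weighted Sobolev spaces, and proved that they are hyper-Kähler manifolds of the predicted dimension. Sánchez Galán had given a related construction for \(\SU(n)\) \cite{San19}. The main difficulty is that the linearised operator is a Dirac operator whose potential degenerates at infinity, which puts it outside the scope of Callias's theorem \cite{Cal78}. Mendizabal appeals to an index theorem of Kottke \cite{Kot15}, whose proof uses the b and scattering pseudodifferential calculuses and a third calculus interpolating between them. Since that theorem requires polyhomogeneous coefficients, he must also show that every monopole has a complete asymptotic expansion in some gauge.

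Our aim is to prove the same theorem, for the same spaces, without this machinery. There are three main steps.

First, if the Higgs field is counted as a fourth covariant derivative, the Sobolev spaces have a recursive description which makes no reference to the symmetry breaking. One weighted estimate then shows that the covariant Laplacian is invertible. This gives both the gauge slices and the surjectivity of the linearised operator.

Second, the adjoint of the linearised operator is bounded below in the energy norm, so it is semi-Fredholm. That is enough to move the index problem to \(\RR\times S^2\), where it splits into line bundles. A monotonicity identity, in which the Higgs field does not appear, rules out all angular modes except the lowest, and the lowest mode solves a scalar equation. Degenerate and non-degenerate directions are thus treated together.

Third, the inverse of a Laplacian gives a formula for the gauge transformation between two equivalent pairs. This replaces the convergence and regularity arguments for gauge transformations.

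Several of the tools have a long history. The energy norm and the lower bound for the adjoint go back to Taubes \cite{Tau83}, who also used a relative index theorem. Nagy and Oliveira \cite{NO20} combine Hardy's inequality with norms in which the Higgs field counts as a derivative, assuming maximal symmetry breaking. Our exchange of ends is a form of the relative index principle of Gromov and Lawson \cite{GL83}, modelled on the treatments of non-degenerate potentials by Anghel \cite{Ang93} and Bunke \cite{Bun95}. Foscolo \cite{Fos16} uses excision for periodic monopoles. The linear equation for a gauge transformation and the slice argument are as in \cite[\S4.2]{DK90}, and the last step is the hyper-Kähler reduction of \cite{HKLR87}.

From \cite{Men24} we take the definitions and the overall plan of a quotient construction, but no results. Beyond local elliptic theory and the Sobolev, Kato and Hardy inequalities, we use only a few classical facts, stated where they are needed. The one index formula among them is Riemann--Roch on \(S^2\). We do not recover the asymptotic expansions of \cite{Men24}, which are not part of its main theorem.

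Section~\ref{sec-monopoles} recalls the asymptotic model, and Section~\ref{sec-analytical} sets up the operators and function spaces. Section~\ref{sec-linearised} contains the linear analysis, and Section~\ref{sec-moduli} the quotient construction. The outcome is Theorem~\ref{thm-main}, which may be summarised as follows.

\begin{theorem*}[Mendizabal]
Suppose that the compact Lie group \(G\) is connected, simply connected and semisimple. Let \(\ft\) be the Lie algebra of a maximal torus, with root system \(R\), and let \(\mu,\kappa\in\ft\) with \(\exp(2\pi\kappa)=1\). If the moduli space \(\fMod\) of framed monopoles with mass \(\mu\) and charge \(\kappa\) is non-empty, then it is a smooth manifold, its \(L^2\) metric is hyper-Kähler, and its dimension is
\begin{equation}\label{eq-dimension}
2\sum_{\substack{\alpha\in R\\i\alpha(\mu)>0}}i\alpha(\kappa)-2\sum_{\substack{\alpha\in R\\\alpha(\mu)=0\\i\alpha(\kappa)>0}}i\alpha(\kappa)\,.
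\end{equation}
\end{theorem*}

\subsection{Notation}

We fix \(G\), \(\ft\), \(\mu\) and \(\kappa\) as in the theorem, and a principal \(G\)-bundle \(P\) over \(\RR^3\). The adjoint bundle \(\Ad(P)\) has the metric given by minus the Killing form. For a faithful unitary representation \(V\) of \(G\), the bundle of algebras \(E=P\times_G\End(V)\) contains both \(\Ad(P)\) and the bundle of groups \(\Aut(P)\). On \(E\) we use the inner product \(\operatorname{Re}\operatorname{tr}(u^*v)\), for which left and right multiplication by elements of \(\Ad(P)\) are skew. The two norms on \(\Ad(P)\) are equivalent.

We write \(r\) for the distance from the origin, and fix a smooth function \(\rho\geq1\) of \(r\in\RR\) with \(\rho=1\) for \(r\leq1\) and \(\rho=r\) for \(r\geq2\). For \(t\geq1\) we put \(\chi_t=\chi(r/t)\), where \(\chi\in C_c^\infty(\RR)\) equals \(1\) near \(0\). The index \(j\) runs over \(1,2,3\), and the indices \(p,q\) over \(0,1,2,3\). Unmarked norms and inner products are those of \(L^2\), and all inclusions and products of function spaces are meant to be continuous.

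\section{Monopoles and framing}\label{sec-monopoles}

\subsection{The Bogomolny equation}

A \emph{pair} \(M=(A,\Phi)\) consists of a connection on \(P\) and a section of \(\Ad(P)\). It is a \emph{monopole} if \(F_A\) and \(\dd_A\Phi\) are square integrable and
\[
\Bog(M)\coloneqq{\star}F_A-\dd_A\Phi=0\,.
\]

Let \(\nabla_j^M\) be the covariant derivatives of \(A\) in the coordinate directions, and let \(\nabla_0^M=\ad_\Phi\). These are four formally skew-adjoint derivations of \(E\) which preserve \(\Ad(P)\), and we write \(\nabla^Mu\) for the list of all four derivatives of \(u\). Completing the components of \(F_A\) by \(F_{0j}=-F_{j0}=-\nabla^M_j\Phi\) and \(F_{00}=0\), we have \([\nabla_p^M,\nabla_q^M]=\ad F_{pq}\) and
\begin{equation}\label{eq-bogomolny}
\Bog(M)=(F_{01}+F_{23},\ F_{02}+F_{31},\ F_{03}+F_{12})\,.
\end{equation}
A variation \(m=(a,\varphi)\) has components \(m_0=\varphi\) and \(m_j=a(\partial_j)\), and
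\begin{equation}\label{eq-curvature}
F_{pq}(M+m)=F_{pq}(M)+\nabla_p^Mm_q-\nabla_q^Mm_p+[m_p,m_q]\,.
\end{equation}

\subsection{The model and the adjoint bundle}

Because \(\exp(2\pi\kappa)=1\), there is a bundle over \(S^2\), with the maximal torus as structure group, which has a connection of curvature \(\frac12\kappa\,\mathrm{dvol}_{S^2}\). Pull it back radially to \(\{r\geq1\}\). The associated \(G\)-bundle is trivial, as \(G\) is simply connected, and we identify it with \(P\) there. Then \(\mu\) and \(\kappa\) become parallel sections of \(\Ad(P)\) over \(\{r\geq1\}\).

\begin{definition}
The \emph{model pair} \(M_\circ=(A_\circ,\Phi_\circ)\) is a fixed smooth extension to \(\RR^3\) of this connection and of the Higgs field \(\mu-\kappa/2r\). Operators written without a label refer to \(M_\circ\).
\end{definition}

For \(r\geq1\) we have \({\star}F_{A_\circ}=\dd_{A_\circ}\Phi_\circ=\kappa\,\dd r/2r^2\), so \(\Bog(M_\circ)\) has compact support. In the same region, \(\Ad(P)^\CC\) is an orthogonal sum of parallel line bundles \(L_\alpha\): one for each root, and \(\rank(G)\) trivial ones, which we label by \(\alpha=0\). Put
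\[
\mu_\alpha=i\alpha(\mu)\in\RR\,,\qquad\kappa_\alpha=i\alpha(\kappa)\in\mathbb{Z}\,.
\]
On \(L_\alpha\) we have
\begin{equation}\label{eq-line-bundles}
i\ad_{\Phi_\circ}=\mu_\alpha-\frac{\kappa_\alpha}{2r}\,,\qquad i\ad F_{A_\circ}=\frac{\kappa_\alpha}{2}\,\mathrm{dvol}_{S^2}\,,
\end{equation}
so \(L_\alpha\) has degree \(\kappa_\alpha\). Framed monopoles will be those which approach \(M_\circ\) in the sense of Definition~\ref{def-moduli}.

\section{Analytical framework}\label{sec-analytical}

\subsection{The linearised operator}

Let \(e_0=1,e_1,e_2,e_3\) be the standard basis of \(\HH\). We regard a variation as the section \(m=\sum e_p\otimes m_p\) of \(\HH\otimes\Ad(P)\), so that \(0\)-forms are real and \(1\)-forms are imaginary. Set
\[
\dd_MX=\sum_pe_p\otimes\nabla_p^MX\,,\qquad\dd_M^*m=-\sum_p\nabla_p^Mm_p\,,\qquad\Delta_M=-\sum_p(\nabla_p^M)^2\,.
\]

\begin{definition}
Let \(c_j\) denote right multiplication by \(e_j\), and let \(\Dir_A=\sum_jc_j\nabla_j^M\). The \emph{linearised operator} and its formal adjoint are
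\[
D_M=\Dir_A-\ad_\Phi\,,\qquad D_M^*=\Dir_A+\ad_\Phi\,.
\]
They act on \(\HH\otimes\Ad(P)\), and also on \(\HH\otimes E\), and they commute with left multiplication by \(\HH\).
\end{definition}

Comparing components with \eqref{eq-bogomolny} and \eqref{eq-curvature} gives, for a variation \(m\) and a \(0\)-form \(X\),
\begin{equation}\label{eq-components}
D_Mm=\dd_M^*m-\dd\Bog_M(m)\,,\qquad D_M^*X=\dd_MX\,.
\end{equation}
Since \(c_1c_2=-c_3\), and cyclically, we have \(\Dir_A^2=-\sum_j(\nabla^M_j)^2-\sum_jc_j\ad({\star}F_A)_j\). Together with \([\Dir_A,\ad_\Phi]=\sum_jc_j\ad(\dd_A\Phi)_j\), this yields the Weitzenböck formulas
\begin{align}
D_MD_M^*&=\Delta_M-\textstyle\sum_jc_j\ad\Bog(M)_j\,,\label{eq-weitzenbock-1}\\
D_M^*D_M&=\Delta_M-\textstyle\sum_jc_j\ad({\star}F_A+\dd_A\Phi)_j\,.\label{eq-weitzenbock-2}
\end{align}

\subsection{Hybrid spaces}

The following spaces consist of sections of \(E\) or \(\Ad(P)\), possibly tensored with \(\HH\). Put \(Z_j=\rho\nabla_j\), and let \(H_b^k\) be the space of sections whose \(Z\)-derivatives of order at most \(k\) lie in \(L^2\). Call a smooth function or endomorphism \emph{b-bounded} if it and each of its iterated \(Z\)-derivatives are bounded. Such multipliers preserve every \(\rho^\delta H_b^k\). Examples are \(\partial_j\rho\), \(\rho^2\ad F_{pq}(M_\circ)\) and, uniformly in \(t\), the cutoffs \(\chi_t\). From the first example and induction on \(k\),
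\begin{equation}\label{eq-b-recursion}
u\in\rho^\delta H_b^{k+1}\iff u\in\rho^\delta L^2\text{ and }\nabla_ju\in\rho^{\delta-1}H_b^k\text{ for all }j\,.
\end{equation}

For \(r\geq1\), split a section as \(u=u_C+u_\perp\) along \(\ker(\ad_\mu)\) and its orthogonal complement. The spaces used in \cite{Men24}, with \(1/\rho\) as boundary defining function, are the following.

\begin{definition}
For an integer \(s\geq0\) and \(k\in\{0,1,2\}\), the space \(\sH^{s,k}\) consists of the sections \(u\in H^{s+k}_{\mathrm{loc}}\) such that, near infinity,
\[
u_C\in\rho^{k-1}H_b^{s+k}\quad\text{and}\quad\nabla_{j_1}\cdots\nabla_{j_\ell}u_\perp\in\rho^{-1}H_b^s\quad\text{for }0\leq\ell\leq k\,.
\]
\end{definition}

In particular, \(\sH^{s,0}=\rho^{-1}H_b^s\). After the next lemma this splitting will not be needed again.

\begin{lemma}\label{lem-recursion}
For \(k\in\{1,2\}\),
\[
\sH^{s,k}=\{u\in\rho^{k-1}L^2\mid\nabla_pu\in\sH^{s,k-1}\text{ for all }p\}\subseteq\rho^{k-1}H_b^{s+k}\,.
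\]
Moreover, \(C_c^\infty\) is dense in each \(\sH^{s,k}\).
\end{lemma}
\begin{proof}
The equality need only be checked for large \(r\), where each \(\nabla_p\) preserves the splitting. On \(\ker(\ad_\mu)\), the endomorphism \(\rho\nabla_0\) is b-bounded, so the equality is \eqref{eq-b-recursion} and the condition for \(p=0\) is redundant. On the complement, \(\nabla_0\) and its inverse are b-bounded. The condition for \(p=0\) then says that \(u_\perp\in\sH^{s,k-1}\), and the other three add one derivative, as required. The inclusion follows from \eqref{eq-b-recursion} by induction on \(k\). For density, note that \(\chi_tu\to u\) by dominated convergence, and mollify.
\end{proof}

\begin{lemma}\label{lem-products}
Let \(s\geq1\). Then \(\sH^{s,1}\subseteq\rho^{-3/2}L^\infty\) and \(\sH^{s,2}\subseteq L^\infty\). For products in \(E\), taken in either order,
\[
\sH^{s,1}\cdot\sH^{s,1}\subseteq\sH^{s+1,0}\subseteq\sH^{s,0}\,,\qquad\sH^{s,2}\cdot\sH^{s,k}\subseteq\sH^{s,k}\quad(k=0,1,2)\,.
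\]
\end{lemma}
\begin{proof}
Multiplying the Euclidean metric by \(\rho^{-2}\) produces a manifold with a cylindrical end, along which \(A_\circ\) is translation invariant. Its Sobolev space of order \(k\) is \(\rho^{3/2}H_b^k\). The three-dimensional Sobolev embedding and multiplication theorems, applied on unit segments of the cylinder, therefore give
\[
H_b^2\subseteq\rho^{-3/2}L^\infty\,,\qquad H_b^k\cdot H_b^\ell\subseteq\rho^{-3/2}H_b^\ell\quad\text{if }k\geq\max(\ell,2)\,.
\]
With the inclusion in Lemma~\ref{lem-recursion}, this proves everything except the cases \(k=1,2\) of the last claim. These follow in turn from the recursive description and the rule \(\nabla_p(uv)=(\nabla_pu)v+u\nabla_pv\).
\end{proof}

\subsection{Moduli space setup}

From now on \(s\geq1\), except in Lemma~\ref{lem-regularity}.

\begin{definition}[\cite{Men24}]\label{def-moduli}
The \emph{configuration space}, the \emph{gauge group} and the \emph{moduli space of framed monopoles} are
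\begin{align*}
\Conf^s&=M_\circ+\sH^{s,1}(\HH\otimes\Ad(P))\,,\\
\Gau^s&=\{g\in1+\sH^{s,2}(E)\mid g\text{ is a section of }\Aut(P)\}\,,\\
\fMod^s&=\Sol/\Gau^s\,,\qquad\text{where }\Sol=\{M\in\Conf^s\mid\Bog(M)=0\}\,.
\end{align*}
\end{definition}

By \eqref{eq-curvature} and Lemmas~\ref{lem-recursion} and~\ref{lem-products}, all pairs in \(\Conf^s\) have finite energy, and \(\Bog\colon\Conf^s\to\sH^{s,0}\) is a continuous quadratic map, hence smooth.

Lemma~\ref{lem-products} also makes \(\sH^{s,2}(E)\) a Banach algebra whose norm controls the supremum norm. The power series \(\exp\) and \(\log\) therefore identify a neighbourhood of \(0\) in \(\sH^{s,2}(\Ad(P))\) with a neighbourhood of \(1\) in \(\Gau^s\). Inversion is the real-linear map \(g\mapsto g^*\). So \(\Gau^s\) is a Lie group, closed and embedded in \(1+\sH^{s,2}(E)\), and it acts smoothly on \(\Conf^s\) by
\begin{equation}\label{eq-action}
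g\cdot(M_\circ+m)=M_\circ+gmg^{-1}-(\nabla g)g^{-1}\,.
\end{equation}
The map \(\Bog\) is equivariant, and the infinitesimal action at \(M\) is \(-\dd_M\).

It will be useful to couple \(E\) to two pairs at once. For \(M=M_\circ+m\) and \(N=M_\circ+n\) in \(\Conf^s\), put
\[
\nabla_p^{N,M}u=\nabla_pu+n_pu-um_p\,,\qquad\Delta_{N,M}=-\sum_p(\nabla_p^{N,M})^2\,.
\]
For \(N=M\) these are \(\nabla_p^M\) and \(\Delta_M\). By the same two lemmas, \(\nabla_p^{N,M}\colon\sH^{s,k}\to\sH^{s,k-1}\) is bounded for \(k=1,2\), and depends smoothly on \((N,M)\) in operator norm. The identities \eqref{eq-components}--\eqref{eq-weitzenbock-2} extend to all \(M\in\Conf^s\) by density.

Finally, the \emph{energy space} is the Hilbert space
\[
\sE=\{v\mid\rho^{-1}v\in L^2,\ \nabla v\in L^2\}\supseteq\sH^{s,2}\,.
\]
Cutting off and mollifying shows that \(C_c^\infty\) is dense in it.

\begin{lemma}\label{lem-energy}
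For \(M,N\in\Conf^s\), the expression \(\norm{\nabla^{N,M}v}\) is an equivalent norm on \(\sE\), and
\[
\langle\nabla_p^{N,M}v,u\rangle=-\langle v,\nabla_p^{N,M}u\rangle\qquad\text{for }v\in\sE,\ u\in\sH^{s,1}\,.
\]
\end{lemma}
\begin{proof}
The difference \(\nabla^{N,M}-\nabla\) is a bundle map of size \(O(\rho^{-3/2})\), and \(\nabla^{N,M}_pu\in\rho^{-1}L^2\). All the expressions are thus continuous in \(v\in\sE\), and we may take \(v\in C_c^\infty\). The identity is then clear. The inequalities of Hardy and Kato give
\[
\norm{r^{-1}v}\leq2\norm{\dd\abs{v}}\leq2\norm{\nabla^{N,M}v}\,,
\]
which bounds \(\norm{\rho^{-1}v}\), and hence also \(\norm{\nabla v}\).
\end{proof}

\section{The linearised problem}\label{sec-linearised}

\subsection{The Laplacian}

All the regularity we need at infinity comes from one lemma about the model operator.

\begin{lemma}\label{lem-regularity}
Let \(s\geq0\). If \(u\in L^2(\HH\otimes E)\) and \(Du\in\sH^{s,0}\), then \(u\in\sH^{s,1}\).
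\end{lemma}
\begin{proof}
By ellipticity, \(u\in H^{s+1}_{\mathrm{loc}}\). The curvature term in \eqref{eq-weitzenbock-2} is \(O(\rho^{-2})\), so
\[
\norm{\nabla w}^2\leq\norm{Dw}^2+C\norm{\rho^{-1}w}^2
\]
for compactly supported \(w\in H^1\). Take \(w=\rho\chi_tu\). Since \(\dd(\rho\chi_t)\) is bounded uniformly in \(t\), letting \(t\to\infty\) gives \(\norm{\rho\nabla u}\leq C(\norm{\rho Du}+\norm{u})\). This is the case \(s=0\).

For \(s\geq1\) we use induction, which first gives \(u\in\sH^{s-1,1}\subseteq H_b^s\). With the convention \(\partial_0\rho=0\), it follows that
\[
[Z_j,\nabla_p]u=\rho^{-1}\bigl(\rho^2\ad F_{jp}-(\partial_p\rho)Z_j\bigr)u\in\sH^{s-1,0}\,.
\]
Hence \(Z_ju\in L^2\) and \(DZ_ju\in\sH^{s-1,0}\). The induction hypothesis, applied to \(Z_ju\), shows that \(\nabla_pZ_ju\) lies in \(\sH^{s-1,0}\), and therefore so does \(Z_j\nabla_pu\). By \eqref{eq-b-recursion}, \(\nabla_pu\in\sH^{s,0}\).
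\end{proof}

\begin{proposition}\label{pro-laplacian}
For all \(M,N\in\Conf^s\), the map \(\Delta_{N,M}\colon\sH^{s,2}(E)\to\sH^{s,0}(E)\) is an isomorphism. The same holds for \(\Delta_M\) on sections of \(\Ad(P)\).
\end{proposition}
\begin{proof}
By Lemma~\ref{lem-energy}, \(\langle\Delta_{N,M}u,u\rangle=\norm{\nabla^{N,M}u}^2\) vanishes only for \(u=0\). So all these maps are injective.

Next we show that the model operator \(\Delta\) is onto. Any \(f\in\sH^{s,0}\) defines a bounded functional on \(\sE\), so the Riesz representation theorem provides \(u\in\sE\) with \(\Delta u=f\). Locally, \(u\) is in \(H^{s+2}\). The section \(D^*u=\sum e_p\otimes\nabla_pu\) lies in \(L^2\), and by \eqref{eq-weitzenbock-1}, \(D(D^*u)\) differs from \(f\) by a compactly supported \(H^{s+2}\) section. Lemma~\ref{lem-regularity} gives \(\nabla_pu\in\sH^{s,1}\), which means that \(u\in\sH^{s,2}\).

If \(m,n\in C_c^\infty\), then \(\Delta_{N,M}-\Delta\) is a first-order operator with compactly supported coefficients, so it is compact by Rellich's theorem. By density and norm continuity it is compact for all \(m\) and \(n\). Thus \(\Delta_{N,M}\) is injective and Fredholm of index \(0\), hence invertible. Lastly, \(\Delta_M\) preserves both \(\Ad(P)\) and its orthogonal complement in \(E\).
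\end{proof}

\subsection{The index}

We will compute the index of \(D_M^*\) as a map from \(\sE\) to \(L^2\). Under the \(c_j\), the space \(\HH\otimes\CC\) is the sum of two copies of the spin representation \(\CC^2\). So the complexification of \(D^*\) is the sum of two copies of
\begin{equation}\label{eq-complexified}
\Dir-i\Psi\,,\qquad\Psi\coloneqq i\ad_{\Phi_\circ}\,,
\end{equation}
where \(\Dir\) is now the spin Dirac operator twisted by \(\Ad(P)^\CC\) with the connection \(A_\circ\).

Let \(Y=\RR\times S^2\), with the metric \(\dd r^2+\rho(r)^2h_{S^2}\). It has a cylindrical end and a Euclidean end, and we identify the latter, \(\{r\geq2\}\), with the same region of \(\RR^3\). The bundle \(\bigoplus L_\alpha\) and its connection are pulled back from \(S^2\), so they extend over \(Y\). The twisted Dirac operator of \(Y\) has the usual warped product form
\begin{equation}\label{eq-polar}
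\Dir(\rho^{-1}w)=i\rho^{-1}\gamma\,(\partial_rw+\rho^{-1}Sw)\,.
\end{equation}
Here \(i\gamma\) is Clifford multiplication by \(\partial_r\), so that \(\gamma\) is a self-adjoint involution, and \(S\) is the twisted Dirac operator of the unit sphere, which is self-adjoint and anticommutes with \(\gamma\).

\begin{lemma}\label{lem-sphere}
On spinors twisted by \(L_\alpha\), the non-zero eigenvalues of \(S^2\) are at least \(\frac12\). The kernel of \(S\) has dimension \(\abs{\kappa_\alpha}\), and \(\gamma\) acts on it as the sign of \(\kappa_\alpha\).
\end{lemma}
\begin{proof}
By \eqref{eq-line-bundles}, the twisting term \(-\sum c_j\ad({\star}F_{A_\circ})_j\) equals \(-\frac12\kappa_\alpha\gamma\) on the unit sphere. The Lichnerowicz formula \cite[Thm.~II.8.17]{LM89} there reads
\[
S^2=\nabla^*\nabla+\tfrac12-\tfrac12\kappa_\alpha\gamma\,.
\]
So \(S^2\geq\frac12\) on any eigenbundle of \(\gamma\) on which \(\kappa_\alpha\gamma\leq0\). As \(S\) exchanges the two eigenbundles, each non-zero eigenvalue of \(S^2\) occurs on both. By Riemann--Roch, the dimensions of the two halves of \(\ker S\) differ by \(\abs{\kappa_\alpha}\).
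\end{proof}

Let \(X\) be \(\RR^3\) or \(Y\), and let \(\psi\) be a smooth, bounded, Hermitian endomorphism of the twisting bundle. Let \(\sE(X,\psi)\) be the Hilbert space of twisted spinors \(v\) such that \(\rho^{-1}v\), \(\psi v\) and the covariant derivative of \(v\) are in \(L^2\), and put
\[
T(X,\psi)=\Dir-i\psi\colon\sE(X,\psi)\to L^2\,.
\]
Thus \(T(\RR^3,\Psi)\) is \eqref{eq-complexified} acting on the energy space. The cutoffs \(\chi_t\) show again that \(C_c^\infty\) is dense in \(\sE(X,\psi)\). Hence the orthogonal complement of the range, which we call the cokernel, consists of the \(L^2\) solutions of \((\Dir+i\psi)v=0\).

On \(Y\) we choose a potential \(\Psi'\) which acts on each \(L_\alpha\) by a real function \(\psi_\alpha(r)\), and which equals \(-1\) for \(r\leq1\) and \(\Psi\) for \(r\geq2\).

\begin{lemma}\label{lem-ode}
The summand \(L_\alpha\) contributes \(\abs{\kappa_\alpha}\) dimensions to the kernel of \(T(Y,\Psi')\) if \(\kappa_\alpha<0\leq\mu_\alpha\), and \(\kappa_\alpha\) dimensions to the cokernel if \(\kappa_\alpha>0\) and \(\mu_\alpha>0\). There are no other contributions.
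\end{lemma}
\begin{proof}
By \eqref{eq-polar}, an element \(v=\rho^{-1}w\) of the kernel (upper sign) or of the cokernel (lower sign) is a smooth solution of
\begin{equation}\label{eq-ode}
\partial_rw=-\rho^{-1}Sw\pm\psi_\alpha\gamma w\,.
\end{equation}
In this proof, norms and inner products are taken over the unit sphere at fixed \(r\). In both cases \(\rho^{-1}v\in L^2(Y)\), that is,
\begin{equation}\label{eq-integrable}
\int_\RR\rho^{-2}\norm{w}^2\,\dd r<\infty\,.
\end{equation}
The eigenspaces of the operator \(S^2\) are finite dimensional and are preserved by \(S\) and \(\gamma\). So the projection of \(w\) to each of them also satisfies \eqref{eq-ode} and \eqref{eq-integrable}.

Suppose that such a projection, still called \(w\), is non-zero and has eigenvalue \(\lambda^2\) with \(\lambda>0\). Being a solution of a linear ordinary differential equation, it is non-zero for every \(r\). Put \(h(r)=-\langle Sw,w\rangle\), so that \(\abs{h}\leq\lambda\norm{w}^2\). Since \(S\gamma+\gamma S=0\), the potential drops out of the derivative:
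\[
h'=2\lambda^2\rho^{-1}\norm{w}^2\geq2\lambda\rho^{-1}\abs{h}\,.
\]
Thus \(h\) is strictly increasing. It is integrable near \(-\infty\) by \eqref{eq-integrable}, so it is positive everywhere. Integrating the inequality gives \(\lambda\norm{w}^2\geq h\geq cr^{2\lambda}\) for \(r\geq2\), with \(c>0\). As \(2\lambda>1\) by Lemma~\ref{lem-sphere}, this contradicts \eqref{eq-integrable}.

Hence \(w\) takes values in \(\ker S\). We may assume that \(\kappa_\alpha\neq0\), with sign \(\varepsilon\). The solutions of \eqref{eq-ode} are then \(w=f_\pm(r)w_0\), where \(w_0\in\ker S\) and \(f_\pm=\exp(\pm\varepsilon\int\psi_\alpha\,\dd r)\). Up to constant factors,
\[
f_\pm=e^{\mp\varepsilon r}\quad(r\leq1)\,,\qquad f_\pm=e^{\pm\varepsilon\mu_\alpha r}\,r^{\mp\abs{\kappa_\alpha}/2}\quad(r\geq2)\,.
\]
For the kernel, membership of \(\sE(Y,\Psi')\) amounts to \((\rho^{-1}+\abs{\psi_\alpha})f_+\in L^2(\RR)\), which holds exactly when \(\varepsilon=-1\) and \(\mu_\alpha\geq0\). For the cokernel the condition is \(f_-\in L^2(\RR)\), which holds exactly when \(\varepsilon=1\) and \(\mu_\alpha>0\).
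\end{proof}

We call a bounded operator \emph{semi-Fredholm} if it has closed range and finite-dimensional kernel. Its index lies in \(\mathbb{Z}\cup\{-\infty\}\). Adding a compact operator preserves both this property and the index \cite[Thm.~IV.5.26]{Kat76}.

\begin{proposition}\label{pro-index}
Let \(M\in\Conf^s\) be a monopole. Then, on sections of \(\HH\otimes\Ad(P)\), the dimension of \(K_M\coloneqq(D_M^*\sE)^\perp\subseteq L^2\) is finite and equal to \eqref{eq-dimension}.
\end{proposition}
\begin{proof}
By \eqref{eq-weitzenbock-1} and density, \(\norm{D_M^*v}=\norm{\nabla^Mv}\) for \(v\in\sE\). So, by Lemma~\ref{lem-energy}, \(D_M^*\colon\sE\to L^2\) is injective with closed range. The difference \(D_M^*-D^*\) is a bundle map of size \(O(\rho^{-3/2})\). It is compact from \(\sE\) to \(L^2\), since its part in \(\{r\leq t\}\) is compact by Rellich's theorem and the remainder has norm \(O(t^{-1/2})\). After complexifying, we conclude that \(T(\RR^3,\Psi)\) is semi-Fredholm and that
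\[
\dim_\RR K_M=-2\ind T(\RR^3,\Psi)\,.
\]

A Dirac operator on a complete manifold is essentially self-adjoint \cite[Thm.~II.5.7]{LM89}. On \(\RR^3\) and on \(Y\) the curvatures are bounded, so by the Lichnerowicz formula the domain of its closure is \(H^1=\sE(X,-1)\). Hence \(T(X,-1)=\Dir+i\) is invertible on both manifolds.

We now exchange the Euclidean ends. Choose a smooth function \(\theta(r)\) which is \(0\) for \(r\leq3\) and \(\pi/2\) for \(r\geq4\). For twisted spinors \(v\) on \(\RR^3\) and \(v'\) on \(Y\), put
\[
J(v,v')=(v\cos\theta-v'\sin\theta,\ v\sin\theta+v'\cos\theta)\,.
\]
This makes sense because \(\sin\theta\) is supported in the common region. The map \(J\) is unitary on \(L^2(\RR^3)\oplus L^2(Y)\). It is the identity for \(r\leq3\) and swaps the summands, up to a sign, for \(r\geq4\). It is therefore an isomorphism from \(\sE(\RR^3,\Psi)\oplus\sE(Y,-1)\) to \(\sE(\RR^3,-1)\oplus\sE(Y,\Psi')\). Since the entries of \(J\) are scalar functions, the difference
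\[
J\bigl(T(\RR^3,\Psi)\oplus T(Y,-1)\bigr)J^{-1}-\bigl(T(\RR^3,-1)\oplus T(Y,\Psi')\bigr)
\]
has order zero. It vanishes for \(r\geq4\) and on the cylindrical end, so it is compact.

Discarding the two invertible summands, we find that \(T(Y,\Psi')\) is semi-Fredholm with the same index as \(T(\RR^3,\Psi)\). Lemma~\ref{lem-ode} now gives
\[
\tfrac12\dim_\RR K_M=\sum_{\substack{\mu_\alpha>0\\\kappa_\alpha>0}}\kappa_\alpha-\sum_{\substack{\mu_\alpha\geq0\\\kappa_\alpha<0}}\abs{\kappa_\alpha}=\sum_{\mu_\alpha>0}\kappa_\alpha+\sum_{\substack{\mu_\alpha=0\\\kappa_\alpha<0}}\kappa_\alpha\,.
\]
Replacing \(\alpha\) by \(-\alpha\) in the last sum yields \eqref{eq-dimension}.
\end{proof}

\subsection{Surjectivity and kernel}

\begin{theorem}\label{thm-linearised}
For every monopole \(M\in\Conf^s\), the operator \(D_M\colon\sH^{s,1}\to\sH^{s,0}\) on \(\HH\otimes\Ad(P)\) is surjective, and its kernel is \(K_M\).
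\end{theorem}
\begin{proof}
By \eqref{eq-weitzenbock-1} and Proposition~\ref{pro-laplacian}, \(D_M^*\Delta_M^{-1}\) is a right inverse. This proves surjectivity and gives
\[
\sH^{s,1}=\ker D_M\oplus D_M^*\sH^{s,2}\,.
\]
The first summand lies in \(K_M\) by Lemma~\ref{lem-energy}, and the second is orthogonal to \(K_M\). So the orthogonal projection of \(\sH^{s,1}\) to \(K_M\) has image \(\ker D_M\). Since \(\sH^{s,1}\) is dense in \(L^2\), this image is dense in the finite-dimensional space \(K_M\), and hence equal to it.
\end{proof}

\section{Moduli space construction}\label{sec-moduli}

\subsection{Gauge fixing}

\begin{lemma}\label{lem-formula}
There is a smooth map \(\Gamma\colon\Conf^s\times\Conf^s\to1+\sH^{s,2}(E)\) such that \(g=\Gamma(N,M)\) whenever \(g\in\Gau^s\) and \(g\cdot M=N\). Explicitly,
\begin{equation}\label{eq-formula}
\Gamma(N,M)=1+\Delta_{N,M}^{-1}\sum_p\nabla_p^{N,M}(N-M)_p\,.
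\end{equation}
\end{lemma}
\begin{proof}
The formula defines a smooth map by Proposition~\ref{pro-laplacian}. By \eqref{eq-action}, the relation \(g\cdot M=N\) is equivalent to \(\nabla^{N,M}g=0\), that is, to \(\nabla_p^{N,M}(g-1)=(M-N)_p\) for all \(p\). Apply \(-\nabla_p^{N,M}\) and sum over \(p\).
\end{proof}

\begin{corollary}\label{cor-hausdorff}
The action of \(\Gau^s\) is free, and \(\Conf^s/\Gau^s\) is Hausdorff and second countable.
\end{corollary}
\begin{proof}
Freeness follows from \(\Gamma(M,M)=1\). Two pairs are equivalent exactly when \(\Gamma(N,M)\in\Gau^s\) and \(\nabla^{N,M}\Gamma(N,M)=0\), and these are closed conditions. The remaining claims follow because the quotient map is open and \(\Conf^s\) is a separable metric space.
\end{proof}

\begin{proposition}\label{pro-slice}
Each \(M\in\Conf^s\) has an open neighbourhood \(U\) in \(M+\ker\dd_M^*\) such that the action map \(\Gau^s\times U\to\Conf^s\) is a diffeomorphism onto an open set.
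\end{proposition}
\begin{proof}
The derivative at \((1,M)\) is \((X,n)\mapsto n-\dd_MX\), which is invertible because \(\dd_M^*\dd_M=\Delta_M\) is. By the inverse function theorem, the action map is an open embedding on some neighbourhood \(O\times U\) of \((1,M)\). By equivariance it is a local diffeomorphism on all of \(\Gau^s\times U\).

Shrink \(U\) so that \(\Gamma(U\times U)\cap\Gau^s\subseteq O\). If \(g\cdot N=N'\) with \(N,N'\in U\), then \(g=\Gamma(N',N)\in O\), and so \((g,N)=(1,N')\). This proves injectivity.
\end{proof}

\subsection{Smoothness}

\begin{proposition}\label{pro-smoothness}
If \(\fMod^s\) is non-empty, it is a smooth manifold of dimension \eqref{eq-dimension}. The set \(\Sol\) is a submanifold of \(\Conf^s\), and \(\pi\colon\Sol\to\fMod^s\) is a principal \(\Gau^s\)-bundle whose derivative identifies \(K_M\) with the tangent space at \([M]\).
\end{proposition}
\begin{proof}
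Let \(M\in\Sol\), and let \(U\) be as in Proposition~\ref{pro-slice}. By \eqref{eq-components} and Theorem~\ref{thm-linearised}, the derivative of \(\Bog|_U\) at \(M\) is onto the space of \(1\)-forms in \(\sH^{s,0}\), and has kernel \(K_M\). After shrinking \(U\), the set \(U\cap\Sol\) is thus a manifold of dimension \eqref{eq-dimension}, with tangent space \(K_M\) at \(M\).

The diffeomorphism of Proposition~\ref{pro-slice} identifies \(\Gau^s\times(U\cap\Sol)\) with an invariant open subset of \(\Sol\). This gives a chart of the quotient and a local trivialisation of \(\pi\). The transition maps are smooth, being restrictions of the projections \(\Gau^s\cdot U\to U\). Corollary~\ref{cor-hausdorff} supplies the topological conditions.
\end{proof}

This is the only smooth structure for which \(\pi\) is a submersion, so it is the one considered in \cite{Men24}.

\subsection{The hyper-Kähler metric}

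We use Hitchin's lemma \cite[Lemma~6.8]{Hit87}: a Riemannian metric with three orthogonal almost complex structures obeying the quaternion relations is hyper-Kähler if the three associated \(2\)-forms are closed.

\begin{proposition}\label{pro-metric}
The \(L^2\) inner product and left multiplication by \(e_1,e_2,e_3\) on the spaces \(K_M\) define a hyper-Kähler structure on \(\fMod^s\).
\end{proposition}
\begin{proof}
The space \(K_M=\ker D_M\) is preserved by left multiplication by \(\HH\). It is the image of \(T_M\Sol\) under the \(L^2\)-orthogonal projection \(1-\dd_M\Delta_M^{-1}\dd_M^*\), which depends smoothly on \(M\). Everything is gauge equivariant, so we obtain a smooth metric and three smooth orthogonal almost complex structures on \(\fMod^s\). Let \(\omega_j\) be their \(2\)-forms.

Consider the constant forms \(\Omega_j(u,v)=\langle e_ju,v\rangle\) on \(\Conf^s\). If \(v\in T_M\Sol\), then \(D_Mv\) is real by \eqref{eq-components}. So, for \(X\in\sH^{s,2}(\Ad(P))\),
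\[
\Omega_j(\dd_MX,v)=\langle D_M^*(e_j\otimes X),v\rangle=\langle e_j\otimes X,D_Mv\rangle=0\,.
\]
Thus \(\Omega_j|_\Sol\) annihilates the vertical vectors, and \(\pi^*\omega_j=\Omega_j|_\Sol\). Pulling back by local sections of \(\pi\) shows that \(\omega_j\) is closed.
\end{proof}

\subsection{Regularity}

It remains to remove the dependence on \(s\).

\begin{proposition}\label{pro-independence}
The natural map \(\fMod^{s+1}\to\fMod^s\) is an isomorphism of hyper-Kähler manifolds.
\end{proposition}
\begin{proof}
The map is smooth, and its derivative at \([M]\) is the identity of \(K_M\), a space whose definition does not involve \(s\). It is therefore enough to prove that the map is bijective.

Suppose that \(g\in\Gau^s\) relates two pairs in \(\Conf^{s+1}\). Then \eqref{eq-formula}, together with Proposition~\ref{pro-laplacian} for \(s+1\), shows that \(g\in\Gau^{s+1}\). This proves injectivity.

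Now let \(M\in\Conf^s\) be a monopole. By density, the open set of Proposition~\ref{pro-slice} contains a pair \(N=M_\circ+n\) with \(n\in C_c^\infty\). After applying a gauge transformation to \(M\), we may therefore assume that \(\dd_M^*(N-M)=0\). Write \(M=M_\circ+m\). By \eqref{eq-components}, this condition and the equation \(\Bog(M)=0\) combine into
\[
Dm=\dd_{M_\circ}^*n+\Bog(M_\circ)-\sum_p[m_p,n_p]+Q(m)\,,
\]
where \(Q\) is the quadratic part of \(\Bog\). The first two terms on the right are in \(C_c^\infty\). The others are sums of products of elements of \(\sH^{s,1}\), so they lie in \(\sH^{s+1,0}\) by Lemma~\ref{lem-products}. Lemma~\ref{lem-regularity} gives \(m\in\sH^{s+1,1}\), which proves surjectivity.
\end{proof}

\subsection{The moduli space}

We may now drop \(s\) from the notation. Choose a system \(R^+\) of positive roots which contains every root with \(\mu_\alpha>0\) and every root with \(\mu_\alpha=0\) and \(\kappa_\alpha<0\). Its other members have \(\mu_\alpha=\kappa_\alpha=0\), so \eqref{eq-dimension} equals \(2\sum_{\alpha\in R^+}\kappa_\alpha\). Recall also that the sum of the positive roots is twice the sum of the fundamental weights \(w_1,\dots,w_{\rank(G)}\). Propositions~\ref{pro-smoothness}, \ref{pro-metric} and~\ref{pro-independence} then give the main result.

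\begin{theorem}\label{thm-main}
Let \(\mu,\kappa\in\ft\) with \(\exp(2\pi\kappa)=1\). If \(\fMod\) is non-empty, then it is a smooth manifold on which the \(L^2\) metric is hyper-Kähler, and
\[
\dim\fMod=2\sum_{\alpha\in R^+}i\alpha(\kappa)=4\sum_{\ell=1}^{\rank(G)}iw_\ell(\kappa)\,.
\]
Neither the space nor these structures depend on the parameter \(s\geq1\).
\end{theorem}

For \(\SU(2)\) with \(\mu=\diag(-i,i)\) and \(\kappa=k\mu\), the dimension is \(4k\). For the \(\SU(3)\) examples discussed in \cite{Men24}, where \(\mu=\diag(-i,-i,2i)\), the charge \(\kappa=\mu\) gives \(2(3+3)=12\), and the charge \(\kappa=\diag(0,-2i,2i)\) gives \(2(2+4-2)=8\). The negative term in the last count comes from the solutions in Lemma~\ref{lem-ode} with \(\mu_\alpha=0\), which decay only like a power of \(r\).

\end{document}
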